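\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\M{{\bf M}}
\def\G{{\cal G}}
\def\cR{{\cal R}}
\def\L{{\cal L}}
\def\Q{{\cal Q}}
\def\bt{{\tilde\beta}}
\def\ep{{\epsilon}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{Determining the twist in an optical fiber\\ from one reflected channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An impulse is sent into the fast channel of a twisted birefringent fiber. Rakesh, Tang and Lacey recovered the twist from the reflections in both channels, and expected that the reflection in the slow channel alone might suffice. We show that it does suffice, with Lipschitz stability and a reconstruction, when the total twist is below an explicit threshold. At $2.2$ times this threshold it does not, even if it is recorded for all time. For larger twists we show that finitely many averages of the other reflection restore stability. We also prove uniqueness results for a source in the slow channel.
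\end{abstract}

\section{Introduction}

We ask how much of the reflection from a twisted birefringent fiber is needed to find the twist.

We use the model of Rakesh, Tang and Lacey \cite{RTL}. The fiber occupies $z\ge0$, its channels have speeds $1$ and $c\in(0,1)$, and they twist at the real rate $\beta(z)$. The signal $\M=[M_1,M_2,M_3,M_4]^T$ solves
\begin{subequations}\label{ibvp}
\begin{align}
&\M_t=A\M_z+\beta B\M \ \text{ for } z\ge0, \qquad \M=0 \ \text{ for } t<0,\\
&M_2(0,t)=\delta(t),\qquad M_4(0,t)=0, \label{source}
\end{align}
\end{subequations}
where
\[
A=\diag(1,-1,c,-c),\qquad
B=\frac12\begin{bmatrix}0&0&-1-c&-1+c\\0&0&1-c&1+c\\1+c&-1+c&0&0\\1-c&-1-c&0&0\end{bmatrix}.
\]
The reflections in the fast and slow channels are $M_1(0,\cdot)$ and $M_3(0,\cdot)$. Define
\[
\gamma=\frac{1+c}{c},\quad \nu=\frac{1-c}{1+c},\quad a=\frac{1+c}{2\sqrt c},\quad b=\nu a,\quad \theta_*=\arctan\frac1a ,
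\]
and note that $a^2-b^2=1$. Below $T=\gamma Z$, $\|\cdot\|_1$ is the $L^1$ norm, and $\dot C^1$ consists of the $C^1$ functions with $\beta(0)=\beta'(0)=0$. For two twists $\beta,\bt$, the symbol $\Delta$ denotes the difference of the corresponding quantities.

The main estimate of \cite{RTL} (Theorem 1.2 there) says that for $\beta,\bt\in\dot C^1[0,T/2]$,
\begin{equation}\label{rtl}
\|\Delta\beta\|_{L^2[0,Z]}\le C\left(\|\Delta M_1(0,\cdot)\|_{L^2[0,T]}+\|\Delta M_3(0,\cdot)\|_{L^2[0,T]}\right),
\end{equation}
where $C$ depends on $c$, $Z$ and the $L^2$ norms of the twists. Their reconstruction also uses both reflections. However, the linearization at $\beta=0$ of the map
\[
(\G\beta)(x)=-\frac2\nu\,M_3(0,\gamma x),\qquad x\ge0,
\]
is the identity. This led them to expect that $M_3(0,\cdot)$ on $[0,T]$ may determine $\beta$ on $[0,Z]$, and to propose $L^2[0,Z]$ as the domain for that problem. For $\beta$ on $[0,Z]$, extended by zero, we write $\G_Z\beta$ for the restriction of $\G\beta$ to $[0,Z]$.

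Our first result disproves this expectation for every $c$. Let $X_m$ be the space of functions in $W^{m,1}(\R)$ which vanish for $z<0$, so that $X_m\subset\dot C^1$ if $m\ge2$.

\begin{theorem}[Non-uniqueness]\label{thm:non}
Let $\Theta>\theta_*$.
\begin{enumerate}
\item[(a)] For all $n\ge1$ and $m\ge2$ there is a nonempty open subset of $\{\beta\in X_m:\|\beta\|_1<\Theta\}$ in which every $\beta$ lies on an $n$-dimensional manifold of twists having the same $M_3(0,t)$ for all $t$.
\item[(b)] For every $Z>0$ there are distinct $\beta,\bt\in L^2[0,Z]$, with $L^1$ norms less than $\Theta$, such that $\G_Z\beta=\G_Z\bt$.
\end{enumerate}
\end{theorem}

The scaling $\beta\mapsto\lambda\beta(\lambda\,\cdot)$ commutes with $\G$ and preserves $\|\beta\|_1$. So the twists in (a) can be made to differ on any given interval $[0,Z]$, or to be as small as we like in $L^2$ and $C^1$. Since $n$ is arbitrary, no finite number of further continuous measurements restores uniqueness in this class.

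The size that matters is the total twist $\|\beta\|_1$, and the expectation is correct when this is small.

\begin{theorem}[Stability and reconstruction for small twist]\label{thm:small}
Let $0<Z\le\infty$ and ${\cal B}=\{\beta\in L^1(0,\infty):\|\beta\|_1\le0.46/a\}$. If $\beta,\bt\in{\cal B}$ agree beyond $Z$, then
\[
\tfrac1{20}\|\beta-\bt\|_1\le\|\G\beta-\G\bt\|_{L^1[0,Z]}\le2\|\beta-\bt\|_1 .
\]
Every $\phi\in L^1[0,Z]$ with $\|\phi\|_1\le1/(3a)$ equals $\G_Z\beta$ for exactly one $\beta\in{\cal B}$ supported in $[0,Z]$. This $\beta$ is the limit of $\beta_{j+1}=\beta_j+\phi-\G_Z\beta_j$, $\beta_0=0$.
\end{theorem}

Since $\theta_*<1/a$, the radius of ${\cal B}$ is optimal up to a factor $2.2$, uniformly in $c$. The hypothesis beyond $Z$ cannot be dropped when $Z<\infty$; see the end of section \ref{sec:small}.

For a large twist, such as that of a fiber twisted only on $[0,Z]$, the function $M_1$ in (\ref{rtl}) can be replaced by finitely many numbers.

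\begin{theorem}[Finitely many further measurements]\label{thm:finite}
Given $Z,K>0$, there are $N$ and $C$, depending only on $c,Z,K$, with the following property. If $\beta,\bt$ agree on $(Z,T/2]$ and have supremum norm and total variation at most $K$ on $[0,T/2]$, then
\[
\|\Delta\beta\|_{L^2[0,Z]}\le C\|\Delta M_3(0,\cdot)\|_{L^2[0,T]}+C\sum_{j=1}^N\Big|\int_{(j-1)T/N}^{jT/N}\Delta M_1(0,t)\,dt\Big| .
\]
Further, $\G_Z$ is a local diffeomorphism of $L^2[0,Z]$ at each point of an open dense set.
\end{theorem}

The problem with a \emph{slow source}, where (\ref{source}) is replaced by $M_2(0,t)=0$, $M_4(0,t)=\delta(t)$, was also left open in \cite{RTL}. We will see that its $M_1(0,\cdot)$ is $c$ times the $M_3(0,\cdot)$ of (\ref{ibvp}), so Theorems \ref{thm:non} and \ref{thm:small} apply to it. Our last result has no restriction on size, and only asks for information about an arbitrarily short piece of the fiber.

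\begin{theorem}[Uniqueness for large twist]\label{thm:germ}
Let $\beta,\bt\in L^2[0,T/2]$, with $0$ in the support of $\beta$. Suppose that on some interval $[0,\ep]$ the twists are either equal or both real analytic.
\begin{enumerate}
\item[(a)] If $\beta,\bt\in\dot C^1[0,T/2]$, $\beta$ has no zero in $(0,T/2)$, and $\Delta M_3(0,\cdot)=0$ on $[0,T]$, then $\beta=\bt$ on $[0,T/2]$.
\item[(b)] If, for the slow source, $\Delta M_1(0,\cdot)=\Delta M_3(0,\cdot)=0$ on $[0,T]$, then $\beta=\bt$ on $[0,Z]$.
\end{enumerate}
\end{theorem}

The depth $T/2$ in (a) is all that a signal can probe in time $T$, and exceeds the depth $Z$ in (\ref{rtl}). We have not found the exact threshold between Theorems \ref{thm:non} and \ref{thm:small}, or the full range of $\G$. We do not know whether the hypothesis on $[0,\ep]$ is needed in Theorem \ref{thm:germ}(b), or whether $M_3(0,\cdot)$ for all time determines a large, compactly supported twist.

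Inverse problems with two speeds were studied by Belishev, Blagoveshchenskii and Ivanov \cite{BBI}, who introduced the sources that generate purely slow waves. For self-adjoint second order systems, Belishev and Ivanov characterized the full response matrix and described the systems which share it \cite{BI02}. That non-uniqueness comes from having more unknown functions than data, as do the ambiguities in the multimode fibers of \cite{WS}. In Theorem \ref{thm:non} there is one unknown function and one data function. With some coefficients known, local uniqueness was proved in \cite{BI03}, global uniqueness by Morassi, Nakamura and Sini \cite{MNS}, and stability by Rakesh and Sacks \cite{RS}. These articles use the full response matrix. We know of no work on the present model after \cite{RTL}.

Several of our tools are borrowed. Riccati equations for the reflection are standard in layer stripping \cite{SWG}. Generic local uniqueness by analytic Fredholm theory follows Eskin and Ralston \cite{ER}, and the passage from Lipschitz stability to finitely many measurements is in the spirit of Alberti and Santacesaria \cite{AS}. Section \ref{sec:germ} uses the slow waves of \cite{BBI, RS} and a continuation in depth, as in \cite{MNS}. The new ingredient for Theorem \ref{thm:non} is a thin layer of total twist close to $\theta_*$. It nearly cancels the linear term of $\G$, so that a weak twist behind it controls the Fredholm index and the orientation of $\G'$.

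\section{The reflection matrix}

We measure time by $x=t/\gamma$ and identify a function or measure in $x$ with its Laplace transform in $s$. Thus products are convolutions and $e^{-sy}$ is the point mass at $y$. \emph{Causal} means supported in $x\ge0$. Put
\[
u=\int e^{-st/\gamma}\begin{bmatrix}M_2\\ \sqrt c\,M_4\end{bmatrix}dt,\qquad
v=\int e^{-st/\gamma}\begin{bmatrix}M_1\\ \sqrt c\,M_3\end{bmatrix}dt .
\]
Then $w=[u;v]$ solves $w'=(s\Lambda+\beta E)w$, where $\Lambda=\diag(-D,D)$, $D=\frac12\diag(1-\nu,1+\nu)$ and
\[
E=\begin{bmatrix}aJ&bS\\bS&aJ\end{bmatrix},\qquad J=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad S=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad E^2=-I .
\]

Suppose first that $\beta$ has compact support and $\re s\ge0$. Let $[U;V]$ be the $4\times2$ solution with $U=e^{-sDz}$ and $V=0$ for large $z$. Since
\[
(U^*U-V^*V)'=-2\re s\,(U^*DU+V^*DV),
\]
$U$ is invertible and $R=VU^{-1}$ is a contraction, analytic in $s$. It satisfies
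\[
R'=s(DR+RD)+\beta\big(a(JR-RJ)+bS-bRSR\big).
\]
So does $R^T$, hence $R=\left[\begin{smallmatrix}f&r\\r&g\end{smallmatrix}\right]$ is symmetric, and
\begin{equation}\label{ric}
\begin{aligned}
f(z)&=-\int_z^\infty e^{-(1-\nu)s(y-z)}\,2\beta r(a-bf)\,dy,\\
r(z)&=-\int_z^\infty e^{-s(y-z)}\,\beta\big(b+a(g-f)-b(fg+r^2)\big)\,dy,\\
g(z)&=\int_z^\infty e^{-(1+\nu)s(y-z)}\,2\beta r(a+bg)\,dy .
\end{aligned}
\end{equation}
Solutions of (\ref{ibvp}) with a smoothed source have bounded energy, because $B^T=-B$. So for $\re s>0$ their transforms have $v=0$ for large $z$, and $v=Ru$. Therefore, at $z=0$,
\[
f=\gamma M_1(0,\gamma x),\qquad r=\gamma\sqrt c\,M_3(0,\gamma x),\qquad \G\beta=-r/b .
\]
For the slow source, $\gamma M_1(0,\gamma x)=\sqrt c\,r$ and $\gamma M_3(0,\gamma x)=g$.

Now take $s=i\xi$ with $\xi$ real. For $\beta\in L^1$ define $E(\tau)=e^{-i\tau\Lambda}Ee^{i\tau\Lambda}$ and let $\Phi=\Phi_\beta$ solve
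\begin{equation}\label{phi}
\Phi(z)=I-\int_z^\infty\beta(y)E(\xi y)\Phi(y)\,dy .
\end{equation}
The nonzero entries of $E(\tau)$ are multiples of $e^{\pm i\tau}$ and $e^{\pm i\nu\tau}$. Gronwall's inequality and one integration by parts give
\begin{equation}\label{osc}
|\Phi(z)-I|\le C\min\Big(\int_z^\infty|\beta|,\ \frac{1}{|\xi|}\operatorname*{Var}_{[z,\infty)}\beta\Big),
\end{equation}
with $C$ depending only on $c$ and $\|\beta\|_1$. The matrix $\Phi$ lies in the group $U(2,2)$ preserving $|u|^2-|v|^2$. So if $[\Phi^u;\Phi^v]$ are its first two columns, then $|\det\Phi^u|\ge1$. Thus $\cR(\Phi)=\Phi^v(\Phi^u)^{-1}$ is smooth near $U(2,2)$, and $R(z)=e^{i\xi zD}\cR(\Phi(z))e^{i\xi zD}$. Define
\[
F(\Phi_0,\Phi,\tau)=b^{-1}e^{i\tau}\Big(\cR'(\Phi_0)\big[\Phi_0\Phi^{-1}E(\tau)\Phi\big]\Big)_{21}.
\]
On bounded sets of $(\Phi_0,\Phi)$, the function $F$ and its derivatives are bounded uniformly in $\tau$. Multiplying the first two columns on the right by an invertible matrix does not change $\cR$. So when $\Phi=I$ only the lower left block $be^{-i\tau}S$ of $E(\tau)$ contributes. Hence $\Sigma(\Phi_0):=F(\Phi_0,I,\tau)$ is independent of $\tau$, and $\Sigma(I)=1$. Put
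\[
k_\beta(z,\xi)=F(\Phi(0),\Phi(z),\xi z),\qquad \sigma_\beta(\xi)=k_\beta(\infty,\xi)=\Sigma(\Phi(0)).
\]
For any $k$, let $\Op(k)\eta$ be the function whose transform at $i\xi$ is $\int\eta(z)e^{-i\xi z}k(z,\xi)\,dz$.

\begin{proposition}[The forward map]\label{prop:fwd}
Let $X$ be $L^1$ or $L^1\cap L^2$. Then $\beta\mapsto R(z)$ extends to a real analytic map from $X(0,\infty)$ to causal matrices with entries in $X$, continuous in $z$. The derivative of $R(0)$ in the direction $\eta$ is
\begin{equation}\label{dR}
-\int_0^\infty\eta(z)\,\cR'(\Phi(0))\big[\Phi(0)\Phi(z)^{-1}E(\xi z)\Phi(z)\big]\,dz .
\end{equation}
In particular $\G'(\beta)=\Op(k_\beta)$. The function $k_\beta(z,\cdot)-1$ is the transform of an element of $X(\R)$ depending continuously on $z$.
\end{proposition}

\begin{proof}
Iterate (\ref{phi}). The entries of the first term are dilates of $\beta1_{[z,\infty)}$, and each later term is an integral of translates of the preceding one. The $j$th term has norm at most $C^j\|\beta\|_X\|\beta\|_1^{j-1}/(j-1)!$ in $X(\R)$. So $\Phi(z)-I$ is entire in $\beta$ and continuous in $z$, with values in $X(\R)$. By Wiener's lemma, $\det\Phi^u$ is invertible in the algebra $\mathbb C\delta+X(\R)$. This gives the analyticity and the claim about $k_\beta$. For compactly supported $\beta$, $R$ is causal because it is bounded and analytic for $\re s>0$, and the general case follows by density. Variation of parameters in (\ref{phi}) gives (\ref{dR}).
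\end{proof}

This extension defines the data for rough twists. By density, (\ref{ric}) holds for all twists in $L^1$ and (\ref{rtl}) for all twists in $L^2$. Also $\G_Z$ is real analytic on $L^2[0,Z]$, and $\G_Z'(\beta)-I$ is Hilbert--Schmidt. The analytic Fredholm theorem and $\G_Z'(0)=I$ show that
\begin{equation}\label{anal}
\G_Z'(\lambda\beta)\ \text{ is invertible for all $\lambda$ outside a discrete subset of $\R$.}
\end{equation}

Finally, let $P(z)=U(z)U(0)^{-1}$ and $p=e^{(1-\nu)sz/2}P$. Then
\begin{equation}\label{peq}
p'=\big(-s\diag(0,\nu)+\beta(aJ+bSR)\big)p,\qquad p(0)=I .
\end{equation}
So $p(z)$ is a causal measure, and $\det P(z)=e^{-sz}\exp(2b\int_0^z\beta r)$. For solutions $w,\tilde w$ corresponding to $\beta,\bt$, a direct calculation gives
\begin{equation}\label{green}
(\tilde u^Tv-\tilde v^Tu)'=\Delta\beta\,\big(\tilde u^T(aJv+bSu)-\tilde v^T(aJu+bSv)\big).
\end{equation}
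Hence
\begin{equation}\label{strip}
\Delta R(0)=\tilde P(z)^T\,\Delta R(z)\,P(z)\qquad\text{if }\beta=\bt\text{ on }[0,z].
\end{equation}
In particular $R(0)$ on $[0,x]$ depends only on $\beta$ on $[0,x/(1-\nu)]$.

\section{Proof of Theorem \ref{thm:non}}

Since $e^{-\theta E}=I\cos\theta-E\sin\theta$, we have $\cR(e^{-\theta E})_{21}=-b\,\Gamma(\theta)$, where
\[
\Gamma(\theta)=\frac{\sin\theta\cos\theta}{1+b^2\sin^2\theta},\qquad
\Sigma(e^{-\theta E})=\Gamma'(\theta)=\frac{\cos^2\theta-a^2\sin^2\theta}{(1+b^2\sin^2\theta)^2}.
\]
Thus $\Gamma'$ decreases from $1$ to $0$ on $[0,\theta_*]$, and $\Gamma''(\theta_*)<0$.

Fix $\chi\in C_c^\infty(-2,-1)$ with $\chi\ge0$ and $\int\chi=1$. For $\zeta\in C_c^\infty(0,\infty)$, small $\delta>0$ and large $L$, define
\[
\alpha(z)=\frac{\theta_*-\delta}{Lz}\,\chi\Big(\frac{\log z}{L}\Big),\qquad \beta=\alpha+\delta\zeta,\qquad \mu=\Gamma'(\theta_*-\delta).
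\]
The layer $\alpha$ is supported in $[e^{-2L},e^{-L}]$ and has total twist $\theta_*-\delta$. So $\|\beta\|_1<\Theta$ for small $\delta$. Also $\mu/\delta\to|\Gamma''(\theta_*)|$ as $\delta\to0$. Let $\vartheta(\xi)=\int_0^{1/|\xi|}\alpha$, and note that
\begin{equation}\label{lower}
\Gamma'(\vartheta(\xi))\ge\mu,\qquad\text{with equality for }|\xi|\le e^L .
\end{equation}
With $\kappa$ running over $\{\nu,-\nu,1\}$, put $c_{\pm\nu}=1/(2-\nu^2)$, $c_1=-\nu^2/(2-\nu^2)$ and
\[
\ell_\zeta(z,\xi)=\sum_\kappa c_\kappa\Big(\int_0^z\zeta(y)e^{-i\kappa\xi y}\,dy+e^{i(1-\kappa)\xi z}\int_z^\infty\zeta(y)e^{-i\xi y}\,dy\Big).
\]

\begin{lemma}[Thin layer]\label{lem:layer}
For $0<z\le\infty$, with $C$ independent of $L$ and $\delta$,
\begin{gather}
|\sigma_\alpha(\xi)-\Gamma'(\vartheta(\xi))|\le\frac CL,\qquad |k_\alpha(z,\xi)-\sigma_\alpha(\xi)|\le\frac CL\min\Big(1,\frac1{z|\xi|}\Big),\label{lay1}\\
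|(k_\beta-k_\alpha)(z,\xi)|\le\frac{C\delta}{1+|\xi|},\qquad \lim_{\delta\to0}\lim_{L\to\infty}\frac{(k_\beta-k_\alpha)(z,\xi)}{\mu}=-\ell_\zeta(z,\xi).\label{lay2}
\end{gather}
For each $z$, both limits are locally uniform in $\xi$.
\end{lemma}

We prove the lemma in subsection \ref{subsec:layer}.

\subsection{Data for all time}

We first choose $\zeta$ so that $\sigma_\beta$ has no zeros and has winding number $n$ as $\xi$ increases through $\R$.

For large $L$, (\ref{lower}) and (\ref{lay1}) give $\re\sigma_\alpha\ge\mu/2$. So $\sigma_\alpha$ has winding number $0$. Also $\sigma_\alpha\to\mu$ locally uniformly as $L\to\infty$. By (\ref{lay2}), $\sigma_\beta/\sigma_\alpha$ is uniformly close to $1-\ell_\zeta(\infty,\cdot)$ if we take $\delta$ small and then $L$ large. It is therefore enough to treat $1-\ell_\zeta(\infty,\cdot)$. This function depends continuously on $\zeta\in L^1$ in the uniform norm, so we may use any $\zeta\in L^1$ and approximate it afterwards.

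For $\zeta=2e^{-z}$ the function is $1-2\psi$, where
\[
\psi(\xi)=\frac1{2-\nu^2}\Big(\frac2{1+\nu^2\xi^2}-\frac{\nu^2}{1+i\xi}\Big).
\]
Here $\psi(0)=1$, $\psi(\pm\infty)=0$, and $\operatorname{Im}\psi$ has the sign of $\xi$. So $1-2\psi$ travels from $1$ to $-1$ in the upper half plane and returns in the lower one. Its winding number is $1$.

For $\zeta=2\sum_{j=0}^{n-1}(-\ep)^je^{-\ep^jz}$ the function is $1-2\sum_j(-1)^j\psi_j$, where $\psi_j(\xi)=\psi(\xi/\ep^j)$. Now
\[
\prod_j(1-2\psi_j)=1-2\sum_j\psi_j\prod_{i<j}(1-2\psi_i),
\]
and $\psi_j(1-\psi_i)\to0$ uniformly as $\ep\to0$ when $i<j$. So for small $\ep$ our function is uniformly close to this product, and has winding number $n$.

Fix the resulting $\beta\in C_c^\infty(0,Z_0)$ and put $\L=\G'(\beta)$. We claim that $\L$ is Fredholm of index $n$ on $L^1(0,\infty)$. Let $W$ be convolution with $\sigma_\beta$ followed by restriction to $(0,\infty)$. Since $k_\beta(z,\cdot)=\sigma_\beta$ for $z\ge Z_0$, Proposition \ref{prop:fwd} gives
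\[
(\L-W)\eta=\int_0^{Z_0}\eta(z)\,h_z\,dz
\]
with $z\mapsto h_z$ continuous into $L^1$. Such an operator is compact. By Krein's theorem \cite{Kr}, a Wiener--Hopf operator on $L^1(0,\infty)$, whose symbol is $1$ plus the transform of an $L^1$ function and has no zeros, is Fredholm. With our conventions its index is the winding number of the symbol. (To check the sign, note that the causal symbol $(s-1)/(s+1)$ has index and winding number $-1$.) This proves the claim.

Next we pass to $X_m$. Let $\tau_h$, $h\ge0$, be translation to the right. From (\ref{ric}), $\G\tau_h=\tau_h\G$. A function $\eta\in L^1(0,\infty)$ is in $X_m$ exactly when $h\mapsto\tau_h\eta$ is $C^m$ into $L^1$. So the chain rule shows that $\G$ is a smooth map of $X_m$ into itself. Put $\L_h=\G'(\tau_h\beta)$ and $\L^{(j)}=\partial_h^j\L_h|_{h=0}$. Differentiating $\tau_h\L=\L_h\tau_h$ gives
\[
(1+\partial)^m\L=\L(1+\partial)^m+\sum_{j=1}^m\binom mj(-1)^j\L^{(j)}(1+\partial)^{m-j}.
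\]
For $h\le1$ and $\eta$ supported in $[Z_0+1,\infty)$, $\L_h\eta$ is the convolution of $\eta$ with $\sigma_\beta$. Hence $\L^{(j)}\eta=0$ for such $\eta$ and $j\ge1$, and by Rellich's theorem the sum is compact from $X_m$ to $L^1$. Since $(1+\partial)^m:X_m\to L^1(0,\infty)$ is an isomorphism, $\L$ has index $n$ on $X_m$.

Thus $\G'$ has index $n$ on a neighborhood of $\beta$ in $X_m$. Choose a point of this neighborhood at which $\dim\ker\G'$ is least. By upper semicontinuity, this dimension is constant near that point, and it is at least $n$. The constant rank theorem for Fredholm maps shows that the level sets of $\G$ are manifolds of this dimension there. This proves (a).

\subsection{A fiber twisted on a finite interval}

All operators here act on the real space $L^2[0,Z]$, and $\Op(k)$ is followed by restriction to $[0,Z]$. If ${\cal A}$ is invertible and ${\cal A}-I$ is compact, let $\sgn{\cal A}=(-1)^j$, where $j$ counts the negative eigenvalues of ${\cal A}$ with algebraic multiplicity. This is the Leray--Schauder degree of ${\cal A}$. It is locally constant and multiplicative \cite{De}. We will find $\beta$ with $\sgn\G_Z'(\beta)=-1$.

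Let $\Q_\zeta=\Op(\ell_\zeta)$, which depends continuously on $\zeta\in L^2[0,Z]$ in the Hilbert--Schmidt norm. For $\zeta=1_{[0,Z]}$, its kernel at $(x,z)$, multiplied by $2-\nu^2$, is
\[
\nu^{-1}1_{|x-z|<\nu z}+1_{x>(1+\nu)z}+1_{(1-\nu)z<x<Z-\nu z}-\nu^21_{x>z}.
\]
This is at least $1-\nu^2$ for $x>(1-\nu)z$ and is zero for $x<(1-\nu)z$. So the kernel is nonnegative, and it is irreducible because it is positive near the diagonal. By Jentzsch's theorem \cite[V.6.6]{Sch}, such a compact operator has positive spectral radius $\rho_0$, which is an eigenvalue with a one-dimensional eigenspace spanned by a positive function. The same holds for the adjoint, so $\rho_0$ is algebraically simple. Hence, for $\lambda$ slightly larger than $1/\rho_0$, the operator $I-\lambda\Q_{1_{[0,Z]}}$ is invertible and has exactly one negative eigenvalue. Approximating $\lambda1_{[0,Z]}$, we get $\zeta\in C_c^\infty(0,Z)$ with $\sgn(I-\Q_\zeta)=-1$.

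Put ${\cal A}=\G_Z'(\alpha)$ and ${\cal H}=\G_Z'(\beta)-{\cal A}$. The kernel $\min(1,1/(z\xi))$ is bounded on $L^2(0,\infty)$, by Schur's test with the weights $z^{-1/2}$ and $\xi^{-1/2}$. So by (\ref{lay1}),
\[
\|{\cal A}-\Op(\Gamma'(\vartheta))\|\le C/L .
\]
By (\ref{lower}), for large $L$ we have $\langle{\cal A}\eta,\eta\rangle\ge\frac\mu2\|\eta\|^2$, and ${\cal A}\to\mu I$ strongly. Therefore $\sgn{\cal A}=1$, and ${\cal A}^{-1}\to\mu^{-1}I$ strongly with uniformly bounded norms. By (\ref{lay2}) and dominated convergence, ${\cal H}$ converges in the Hilbert--Schmidt norm as $L\to\infty$, and
\[
\lim_{\delta\to0}\lim_{L\to\infty}{\cal A}^{-1}{\cal H}=-\Q_\zeta
\]
in norm. So for suitable $\delta$ and $L$, the operator $\G_Z'(\beta)={\cal A}(I+{\cal A}^{-1}{\cal H})$ is invertible and has sign $-1$.

Since $\G_Z'(0)=I$, (\ref{anal}) gives $\lambda_0\in(0,1)$ at which $\sgn\G_Z'(\lambda\beta)$ changes. We show that $\G_Z$ is not injective on any neighborhood of $\beta_0=\lambda_0\beta$. Choose a finite rank orthogonal projection $\Pi$ with $\|(I-\Pi)(\G_Z'(\beta_0)-I)\|<1$. Then
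\[
\Xi(\eta)=\Pi\eta+(I-\Pi)\G_Z\eta
\]
is a diffeomorphism near $\beta_0$, and $\sgn\Xi'=1$ there. In the coordinates $(e,y)\in\operatorname{ran}\Pi\times\ker\Pi$ we have $\G_Z\Xi^{-1}(e,y)=(h_y(e),y)$. So $\sgn\G_Z'=\sgn\det h_y'(e)$ wherever $\G_Z'$ is invertible. If $\G_Z$ were injective near $\beta_0$, the $h_y$ would be a continuous family of injective maps of a finite dimensional ball. They would all have the same orientation, so $\det h_y'(e)$ could not take both signs. This contradiction proves (b).

\subsection{Proof of Lemma \ref{lem:layer}}\label{subsec:layer}

We have $0\le\alpha\le C/(Lz)$ and $|\alpha'|\le C/(Lz^2)$. For $z\ge z_1:=1/|\xi|$, (\ref{osc}) gives $|\Phi_\alpha(z)-I|\le C/(Lz|\xi|)$. This proves the second estimate in (\ref{lay1}) for such $z$.

For $z\le z_1$ we use
\[
\int_0^{z_1}\alpha(y)\,|E(\xi y)-E|\,dy\le C/L .
\]
Gronwall's inequality gives $\Phi_\alpha(z)=e^{-\omega E}+O(1/L)$, where $\omega=\int_z^{z_1}\alpha$. Taking $z=0$ gives the first estimate in (\ref{lay1}). Since $E$ commutes with $E(0)$, for $\tau=\xi z$ we have
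\[
|e^{\omega E}E(\tau)e^{-\omega E}-E(\tau)|\le C\omega|\tau|\le\frac CL\,|\tau|\log\frac1{|\tau|}\le\frac CL .
\]
Hence $k_\alpha(z,\xi)=F(\Phi_\alpha(0),I,\tau)+O(1/L)$, which completes (\ref{lay1}).

For large $L$ the support of $\alpha$ lies to the left of that of $\zeta$, so $\Phi_\beta=\Phi_\alpha\Phi_{\delta\zeta}$. The bound in (\ref{lay2}) then follows from (\ref{osc}) applied to $\delta\zeta$. As $L\to\infty$, $\Phi_\alpha(z)=I$ eventually, and $\Phi_\alpha(0)\to e^{-\theta E}$ locally uniformly in $\xi$, where $\theta=\theta_*-\delta$. So $k_\beta-k_\alpha$ tends to
\[
F\big(e^{-\theta E}\Phi_{\delta\zeta}(0),\Phi_{\delta\zeta}(z),\xi z\big)-F(e^{-\theta E},I,\xi z).
\]
By smoothness, this divided by $\delta$ tends, as $\delta\to0$, to
\[
k^1(z,\xi)=\partial_\ep\big|_{\ep=0}\,F\big(e^{-\theta_*E}\Phi_{\ep\zeta}(0),\Phi_{\ep\zeta}(z),\xi z\big).
\]
It remains to show that $k^1=\Gamma''(\theta_*)\ell_\zeta$.

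As in (\ref{dR}), $\int\eta(z)e^{-i\xi z}k^1(z,\xi)\,dz$ is the second derivative at $0$, in the directions $\zeta$ and $\eta$, of
\[
G(\eta)=-b^{-1}\cR\big(e^{-\theta_*E}\Phi_\eta(0)\big)_{21}.
\]
Let $f,r,g$ be the entries of $R(0)$ for the twist $\eta$, and put $d=b+a(g-f)-b(fg-r^2)$. Multiplying out $e^{-\theta E}[I;R]$ gives
\[
\cR\big(e^{-\theta E}\Phi_\eta(0)\big)_{21}=\frac{r\cos2\theta-d\sin\theta\cos\theta}{1+bd\sin^2\theta-br\sin2\theta}.
\]
For $d=b$ this is a M\"obius function of $r$ with determinant $\cos^2\theta-a^2\sin^2\theta$. So it is constant when $\theta=\theta_*$. Since $d-b=O(\eta^2)$,
\[
G(\eta)=\Gamma(\theta_*)+\frac{\sin\theta_*\cos\theta_*}{b(1+b^2\sin^2\theta_*)^2}\,(d-b)+O(\eta^3).
\]
Let $q_\kappa=\iint_{0<y<y'}\eta(y)\eta(y')e^{-s(y'+\kappa y)}\,dy\,dy'$. To second order, (\ref{ric}) gives
\[
f=2ab\,q_{-\nu},\qquad g=-2ab\,q_\nu,\qquad r^2=2b^2q_1 .
\]
Since $a^2(2-\nu^2)=1+a^2$, we get $d-b=-2b(1+a^2)\sum c_\kappa q_\kappa+O(\eta^3)$. Therefore
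\[
G(\eta)=\Gamma(\theta_*)+\Gamma''(\theta_*)\sum_\kappa c_\kappa q_\kappa+O(\eta^3).
\]
The second derivative of $\sum c_\kappa q_\kappa$ in the directions $\zeta,\eta$ is $\int\eta(z)e^{-i\xi z}\ell_\zeta(z,\xi)\,dz$. This proves the lemma. \qed

\section{Proof of Theorem \ref{thm:small}}\label{sec:small}

Iterating (\ref{ric}) gives the Taylor series $r(0)=\sum r_j$. Each $r_j$ is a finite sum of iterated integrals of $\beta(y_1)\cdots\beta(y_j)$ against point masses, and $r_1=-b\beta$. Replace $\beta$ and all coefficients by their absolute values, and $s$ by $0$. The recursion then becomes the one for the Taylor series, in $\theta=\int_z^\infty|\beta|$, of the solution of
\[
\varphi'=2\rho(a+b\varphi),\qquad \rho'=b+2a\varphi+b(\varphi^2+\rho^2),\qquad \varphi(0)=\rho(0)=0 .
\]
This solution is given by $\rho\pm\varphi=b\tanh\theta/(1\mp a\tanh\theta)$, so
\[
\rho(\theta)=\frac{b\tanh\theta}{1-a^2\tanh^2\theta}=\sum\rho_j\theta^j .
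\]
The $\rho_j$ are nonnegative, so by Pringsheim's theorem the series converges when $a\tanh\theta<1$. We obtain $\|r_j\|_1\le\rho_j\|\beta\|_1^j$. Replacing one factor $\beta$ at a time by $\eta$, we also obtain $\|r_j'(\beta)\eta\|_1\le j\rho_j\|\beta\|_1^{j-1}\|\eta\|_1$. Hence, for $\|\beta\|_1\le\theta<1/a$, in the $L^1$ operator norm and the $L^1$ norm,
\begin{equation}\label{contr}
\|\G'(\beta)-I\|\le\frac{\rho'(\theta)}b-1\le\frac{1+a^2\theta^2}{(1-a^2\theta^2)^2}-1,\qquad
\|\G\beta-\beta\|_1\le\frac{a^2\theta^3}{1-a^2\theta^2}.
\end{equation}
For $a\theta=0.46$ these bounds are less than $0.95$ and $0.124/a$.

Thus $\G-I$ has Lipschitz constant at most $0.95$ on the convex set ${\cal B}$, which gives the two-sided estimate. If $\|\phi\|_1\le1/(3a)$, then $\beta\mapsto\beta+\phi-\G_Z\beta$ maps the elements of ${\cal B}$ supported in $[0,Z]$ into themselves, because $1/3+0.124<0.46$. It is a contraction, and the theorem follows. \qed

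The hypothesis beyond $Z$ is needed however small the twists are. For $\beta\ge0$, the cubic term $r_3$ is a sum of positive iterated integrals. One of them is
\[
2a^2b\iiint_{y_0<y_1<y_2}\beta(y_0)\beta(y_1)\beta(y_2)\,e^{-s(y_2-\nu(y_1-y_0))},
\]
in which points $y_2>Z$ contribute mass to $[0,Z]$. So for small $\ep$ the twists $\ep1_{[0,2Z]}$ and $\ep1_{[0,Z]}$ have different data on $[0,Z]$. By the theorem, the first has the same data on $[0,Z]$ as some twist supported in $[0,Z]$, and that twist must differ from it on $[0,Z]$.

\section{Proof of Theorem \ref{thm:finite}}

Set both twists to zero beyond $T/2$, which does not change the data on $[0,T]$. The $(1,1)$ entry of the matrix in the integrand of (\ref{dR}) vanishes when $\Phi(0)=\Phi(z)=I$. By (\ref{osc}) it is $O(1/(1+|\xi|))$ along the segment from $\bt$ to $\beta$. So, at $z=0$,
\[
|\Delta f(i\xi)|\le\frac{C\|\Delta\beta\|_1}{1+|\xi|}.
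\]
By Plancherel's theorem, $\phi=\Delta M_1(0,\cdot)$ satisfies
\[
\|\phi(\cdot+h)-\phi\|_{L^2(\R)}^2\le C|h|\,\|\Delta\beta\|_{L^2[0,Z]}^2 .
\]
Let $\bar\phi$ be the step function given by the averages of $\phi$ on the $N$ subintervals. On each subinterval $I$ we have $\int_I|\phi-\bar\phi|^2=(2|I|)^{-1}\iint_{I\times I}|\phi(t)-\phi(t')|^2$. Summing,
\[
\|\phi-\bar\phi\|_{L^2[0,T]}\le CN^{-1/2}\|\Delta\beta\|_{L^2[0,Z]} .
\]
We insert this in (\ref{rtl}) and take $N$ large enough to absorb it into the left side. This proves the estimate. The last assertion follows from (\ref{anal}) and the inverse function theorem. \qed

\section{Proof of Theorem \ref{thm:germ}}\label{sec:germ}

Extend the twists by zero. We need to know that a slow source produces a fast precursor without any delay.

\begin{lemma}[Precursor]\label{lem:pre}
If $0$ is in the support of $\beta$ and $z>0$, then $x=0$ is in the support of $p_{12}(z)$.
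\end{lemma}

The proof is in subsection \ref{subsec:pre}. Below $\Delta f,\Delta r,\Delta g$ are evaluated at $z=0$. In both parts of the theorem, $\Delta r=0$ on $[0,Z]$.

First we show that the twists agree near $0$ in the analytic case too. Cutting them off at $x/(1-\nu)$ does not change the data on $[0,x]$. So (\ref{contr}) gives
\[
\|\Delta\beta\|_{L^1[0,x]}\le o(1)\,\|\Delta\beta\|_{L^1[0,x/(1-\nu)]}\qquad\text{as }x\to0 .
\]
This is impossible if $\Delta\beta$ vanishes to finite order at $0$.

So in either case there is a largest $z_*>0$ such that $\beta=\bt$ on $[0,z_*]$, unless the twists are identical. Lemma \ref{lem:pre} applies to both twists. We evaluate $P$ and $p$ at $z_*$. Since $P[-p_{12},p_{11}]^T=e^{(1-\nu)sz_*/2}\det P\,[0,1]^T$, (\ref{strip}) gives
\begin{gather}
p_{11}\Delta r-p_{12}\Delta f=e^{-sz_*}m_1,\label{t1}\\
p_{11}\tilde p_{11}\Delta g-(p_{11}\tilde p_{12}+p_{12}\tilde p_{11})\Delta r+p_{12}\tilde p_{12}\Delta f=e^{-(1+\nu)sz_*}m_2,\label{t2}
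\end{gather}
with causal measures $m_1,m_2$. We use Titchmarsh's theorem \cite[Theorem 4.3.3]{Ho}: the left endpoint of the support of a convolution of causal measures is the sum of the left endpoints of their supports.

For (b), suppose $z_*<Z$, and put $Z_1=\min(Z,(1+\nu)z_*)>z_*$. Since $\Delta r=\Delta g=0$ on $[0,Z]$, (\ref{t2}) shows that $p_{12}\tilde p_{12}\Delta f=0$ on $[0,Z_1]$. By Lemma \ref{lem:pre} and Titchmarsh's theorem, $\Delta f=0$ on $[0,Z_1]$. So both reflections for the fast source agree for $t\le\gamma Z_1$. Then (\ref{rtl}) gives $\beta=\bt$ on $[0,Z_1]$, a contradiction.

For (a), suppose $z_*<T/2$. In the same way, (\ref{t1}) shows that $\Delta M_1(0,t)=0$ for $t\le\min(T,\gamma z_*)$. This time is greater than $2z_*$. By \cite[Theorem 1.1]{RTL},
\[
\M=\delta(t-z)[0,1,0,0]^T+{\bf m}(z,t)H(t-z),
\]
where $H$ is the Heaviside function, ${\bf m}$ is $C^1$ on $0\le z\le t\le T-z$, $m_3(z,z)=-\nu\beta/2$ and $m_4(z,z)=-\beta/(2\nu)$. Integrate (\ref{green}) for the two fast source solutions. The terms containing a delta function are in $\tilde u_1(av_2+bu_2)+u_1(a\tilde v_2+b\tilde u_2)$, and $\sqrt c\,(am_3+bm_4)(z,z)=-\beta(z)/2$. Therefore
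\[
\Delta M_1(0,t)=-\int_0^{t/2}\Delta\beta(z)\,e(z,t-2z)\,dz,\qquad e(z,0)=-\tfrac12(\beta+\bt)(z),
\]
with a $C^1$ kernel $e$. Differentiating at $t=2y$, for $y$ slightly larger than $z_*$, gives
\[
\tfrac14(\beta+\bt)(y)\,\Delta\beta(y)=\int_{z_*}^y\Delta\beta(z)\,\partial_2e(z,2y-2z)\,dz .
\]
Since $(\beta+\bt)(z_*)=2\beta(z_*)\ne0$, Gronwall's inequality shows that $\Delta\beta$ vanishes a little beyond $z_*$. This contradiction completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:pre}}\label{subsec:pre}

For $0<\ep<z$, let $|\cdot|_\ep$ be the total variation on $[0,\nu\ep]$, which is submultiplicative on causal measures. Put $I_\ep=\int_0^\ep|\beta|>0$. Let $\omega$ bound $|f(y)|_\ep$, $|r(y)|_\ep$, $|g(y)|_\ep$ for $y\in[0,z]$, and also the integrals of $|\beta|$ over intervals of length $\ep$. By Proposition \ref{prop:fwd}, we can take $\omega\to0$ as $\ep\to0$. From (\ref{peq}),
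\begin{align*}
p_{12}(y)&=\int_0^y\beta\,\big((a+bg)p_{22}+br\,p_{12}\big)\,dy',\\
p_{22}(y)&=e^{-\nu sy}+\int_0^ye^{-\nu s(y-y')}\beta\,\big(br\,p_{22}-(a-bf)p_{12}\big)\,dy' .
\end{align*}
Let $A_1=\sup_{y\le z}|p_{12}(y)|_\ep$ and $A_2=\sup_{y\le z}|p_{22}(y)-e^{-\nu sy}|_\ep$. In the second integral only $y'\ge y-\ep$ contributes to $|\cdot|_\ep$, so
\[
A_2\le C\omega(I_\ep+A_1+A_2).
\]
The first equation gives
\[
\Big|p_{12}(y)-a\int_0^y\beta(y')e^{-\nu sy'}dy'\Big|_\ep\le C(A_2+\omega I_\ep+\omega A_1).
\]
The subtracted term has norm at most $aI_\ep$, with equality at $y=z$. For small $\omega$ it follows that $A_1\le CI_\ep$ and $A_2\le C\omega I_\ep$. Hence $|p_{12}(z)|_\ep\ge(a-C\omega)I_\ep>0$ for all small $\ep$. \qed

\end{document}
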